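\documentclass[12pt]{amsart}

\usepackage[onehalfspacing]{setspace}
\usepackage{natbib}

\newcommand{\R}{\mathbf{R}}
\newcommand{\sig}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\then}{\Rightarrow}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}

\begin{document}

\title[Discrimination and linear independence]{Phelpsian statistical
  discrimination and linear independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chambers and Echenique proved that a set of signals rules out
statistical discrimination exactly when it is identified, and exactly
when it admits fair valuations, and that firms with two actions suffice
to test for this. We give a short proof of the whole theorem, using
only linear algebra. A linear dependence among signals describes two
equally skilled populations, and a firm with one risky and one riskless
action, both given explicitly, pays them different average wages.
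\end{abstract}

\maketitle

\section{Introduction}

In the theory of discrimination that originates with \citet{phelps} and
\citet{aigner}, equally skilled groups can earn different average wages
because employers learn different things about their members.
\citet{ce18,ce21} determine the sets of signals for which this cannot
happen. Their main theorem equates the absence of discrimination with
two other properties. One is that the distribution of skills in a
population pins down its distribution of signals. The other is that
every firm's wages are expectations of a payment that depends on skill
alone. The theorem also says that nothing changes if only firms with two
actions are considered.\footnote{We prove the five-way equivalence
stated as Theorem~2 in \citet{ce18}. Our comments on the original proof
refer to that version; we have not checked them against the journal
text.}

The original proof goes through Choquet theory. It shows that every
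signal is an extreme point of the convex hull of the signals, and then
that the hull is a simplex. The tools are the Choquet--Meyer theorem,
the characterization of simplices by the lattice property of their
affine functions, and a duality for concave envelopes. \citet{eosv22}
give a shorter route to one of the equivalences, that between
non-discrimination and identification (see also \citealp{eosv25}). They
combine Blackwell's theorem with the antisymmetry of the convex order,
which they obtain from the Stone--Weierstrass theorem. They do not treat
fair valuations, or firms with two actions.

This note proves all the equivalences with none of these tools. We
compare each property with linear independence of the signals, and only
one implication then needs an idea. If the signals are dependent, the
positive and negative coefficients of a dependence describe two
populations with the same skills. Among the finitely many signals
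involved, take a longest one. Used as an action, and paired with a
suitable riskless action, it gives a firm that pays a premium to that
signal and a flat wage to the others. Only one of the two populations
collects the premium.

The contribution is the proof. Linear independence is implicit in
\citet{ce18}, where the signals are shown to be the vertices of a
simplex. That a longest vector of a set is an exposed point is a
standard device in convexity, familiar from the proof of Straszewicz's
theorem \citep[Theorem~18.6]{rockafellar}. And it is known that problems
with two actions can distinguish information structures, by the work of
\citet{km} and \citet{br} discussed in Section~\ref{sec:experiments}.

\section{The model}

\subsection{Notation}
We write $x\cdot y$ for the Euclidean inner product, $\|x\|$ for its
norm, and $\one$ for the vector of ones. The Borel probability measures
on $X$ are denoted by $\Delta(X)$, and the point mass at $x$ by
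$\delta_x$. A \emph{binary} set is a nonempty set with at most two
elements.

\subsection{The model}
The setting and the definitions are those of \citet{ce18}. A worker's
skill belongs to a finite set $\Theta$. Her employer sees only a
\emph{signal}, which is recorded as the posterior belief
$s\in\Delta(\Theta)$ that it produces. Thus signals are vectors in
$\R^\Theta$ with $\one\cdot s=1$. The possible signals form a closed,
possibly infinite, set $\sig\subseteq\Delta(\Theta)$.

An \emph{action} is a vector $a\in\R^\Theta$ listing the revenue
produced at each skill. A firm has a nonempty finite set $A$ of actions.
It assigns each worker to the best one, and pays her the resulting
expected revenue,
\[ v_A(s)=\max_{a\in A}\, a\cdot s. \]

A population is described by its \emph{information structure}
$\pi\in\Delta(\sig)$. Its distribution of skills is
$p_\pi=\int s\,d\pi(s)$, and its average wage is $\int v_A\,d\pi$.

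\subsection{An example}
The construction behind the proof can be seen on the signals and
populations of the example in \citet{ce18}:
\[
\begin{array}{c|cccc}
 & s_1=(1,0,0) & s_2=(\frac12,\frac12,0)
 & s_3=(0,\frac12,\frac12) & s_4=(0,0,1)\\[2pt] \hline
\pi(s)     & 1/3 & 0   & 2/3 & 0\\
\pi'(s)    & 0   & 2/3 & 0   & 1/3\\
s_1\cdot s & 1   & 1/2 & 0   & 0
\end{array}
\]
Skills are uniformly distributed in both populations, and the equality
$p_\pi=p_{\pi'}$ is the linear dependence
$\frac13s_1-\frac23s_2+\frac23s_3-\frac13s_4=0$.

No signal is longer than $s_1$. Read as an action, $s_1$ yields $1$ from
a worker with signal $s_1$, and at most $1/2$ from anyone else. So the
firm $A=\{s_1,\frac12\one\}$ pays $1$ to the former and exactly $1/2$ to
the rest. The average wage is $2/3$ under $\pi$ and $1/2$ under $\pi'$.

\subsection{When there is no discrimination}
The set $\sig$
\begin{itemize}
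\item is \emph{non-discriminatory} if
  $\int v_A\,d\pi=\int v_A\,d\pi'$ for every nonempty finite
  $A\subseteq\R^\Theta$ and all $\pi,\pi'\in\Delta(\sig)$ with
  $p_\pi=p_{\pi'}$;
\item is \emph{identified} if the map $\pi\mapsto p_\pi$ is one-to-one
  on $\Delta(\sig)$;
\item \emph{admits fair valuations} if, for every nonempty finite
  $A\subseteq\R^\Theta$, some $\alpha_A\in\R^\Theta$ satisfies
  $v_A(s)=\alpha_A\cdot s$ for all $s\in\sig$.
\end{itemize}
The first and third properties are said to hold \emph{for binary sets}
when they are required only of binary $A$.

\begin{theorem}[Chambers and Echenique]\label{thm:main}
These statements are equivalent:
\begin{enumerate}
\item $\sig$ is non-discriminatory.
\item $\sig$ is non-discriminatory for binary sets.
\item $\sig$ is identified.
\item $\sig$ admits fair valuations.
\item $\sig$ admits fair valuations for binary sets.
\item $\sig$ is a linearly independent subset of $\R^\Theta$.
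\end{enumerate}
\end{theorem}

Statements (1)--(5) make up the original theorem. We add (6) because its
failure is, by definition, witnessed by finitely many signals, however
large $\sig$ may be. This is what lets the proof avoid any approximation
or representation of measures.

\subsection{Connection to the comparison of experiments}
\label{sec:experiments}
The implication $(2)\then(3)$ can also be deduced from results on
zonoids. \citet{km} show that a probability measure on a Euclidean space
with finite first moments is determined by its lift zonoid, or
equivalently by the integrals of the positive parts of affine functions.
On $\Delta(\Theta)$, those positive parts are the wage schedules
$v_{\{a,0\}}$. For finite experiments, \citet{br} show that equal values
in all two-action problems imply Blackwell equivalence, using the fact
that a zonotope has a unique minimal set of generators.

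These results, like that of \citet{eosv22}, distinguish a \emph{given}
pair of information structures. Theorem~\ref{thm:main} asks for less. We
may choose the pair, and we need to detect the mass of only one signal.
This can be done by hand, and we use none of the cited results.

\section{Conclusion}

Identification says that the matrix whose columns are the signals
defines a one-to-one map. Fair valuations exist when its transpose is
onto. Both follow from linear independence, and without independence an
explicit firm discriminates. That firm has two actions, one of them
riskless, and all its revenues lie in $[0,1]$. The argument makes no use
of the assumption that $\sig$ is closed.

\section{Proof of Theorem~\ref{thm:main}}

We show that
\[
(6)\then(3)\then(1)\then(2),\qquad
(6)\then(4)\then(5)\then(2),\qquad
(2)\then(6).
\]
The implications $(3)\then(1)\then(2)$ and $(4)\then(5)$ are immediate
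from the definitions. Under (5) we have
$\int v_A\,d\pi=\alpha_A\cdot p_\pi$ for every binary $A$ and every
$\pi$, so $(5)\then(2)$.

\subsection{Proof that (6) implies (3) and (4)}
A linearly independent $\sig$ is finite, and the matrix $M$ whose
columns are the signals has full column rank. Hence
$\pi\mapsto M\pi=p_\pi$ is one-to-one, which is (3). The transposed map
$\alpha\mapsto M^{\top}\alpha=(\alpha\cdot s)_{s\in\sig}$ is onto
$\R^{\sig}$. In particular its range contains $(v_A(s))_{s\in\sig}$ for
every $A$, which is (4).

\subsection{Proof that (2) implies (6)}
Suppose that (6) fails, so that
\[ \sum_{i=1}^n c_is_i=0 \]
for some distinct $s_1,\dots,s_n\in\sig$ and nonzero numbers
$c_1,\dots,c_n$. Taking the inner product with $\one$ gives
$\sum_ic_i=0$. So both signs occur, and we may rescale the coefficients
to make the positive ones sum to $1$ and the negative ones to $-1$. Then
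\[
\pi=\sum_{i:\,c_i>0}c_i\,\delta_{s_i}
\qquad\text{and}\qquad
\pi'=\sum_{i:\,c_i<0}(-c_i)\,\delta_{s_i}
\]
belong to $\Delta(\sig)$, and $p_\pi-p_{\pi'}=\sum_ic_is_i=0$.

Label the signals so that $\|s_1\|\ge\|s_i\|$ for all $i$. For $i\ge2$,
\[
2\,s_1\cdot s_i=\|s_1\|^2+\|s_i\|^2-\|s_1-s_i\|^2<2\|s_1\|^2 .
\]
Therefore the number $b=\max_{i\ge2}s_1\cdot s_i$ is smaller than
$\|s_1\|^2$. The binary set $A=\{s_1,\,b\one\}$ thus has
$v_A(s_1)=\|s_1\|^2$, and $v_A(s_i)=b$ for every $i\ge2$. Using
$\sum_ic_i=0$ once more,
\[
\int v_A\,d\pi-\int v_A\,d\pi'
=\sum_{i=1}^n c_i\bigl(v_A(s_i)-b\bigr)
=c_1\bigl(\|s_1\|^2-b\bigr)\ne0 .
\]
So (2) fails. \qed

\end{document}
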